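\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage{booktabs,array}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Last Rejections and Obvious Manipulation\\in Many-to-Many Matching: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arribillaga, Millan, and Pepa Risma prove that doctor-proposing deferred acceptance is not obviously manipulable in many-to-many matching with contracts when all preferences are substitutable and doctors' preferences are unitary. This note gives a short, self-contained proof of their theorem under the same hypotheses. The contracts that a hospital holds when it rejects a doctor for the last time suffice to exclude every contract it has refused that doctor. Applied to the truthful run of the algorithm, this observation settles both the worst case and the best case, with no auxiliary markets and no comparative statics. The note also shortens the proof of their companion theorem on stable-dominating mechanisms in markets with at most one contract per pair.
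\end{abstract}

\section{Introduction}

In a many-to-many market with contracts, a doctor may work at several hospitals, and each relationship may be offered on several alternative terms. Substitutable preferences ensure that deferred acceptance finds a stable allocation, but a doctor who signs several contracts can sometimes gain by misreporting. Non-obvious manipulability (NOM), due to \citet{troyan2020}, asks for less than the absence of such gains. It requires that no misreport raise either the worst or the best outcome a doctor can obtain as the reports of the other doctors vary.

\citet[Theorem~5]{amp2026} show that doctor-proposing deferred acceptance is NOM when doctors' preferences are unitary, so that no doctor ever chooses two contracts with one hospital. Their proof first computes the worst truthful outcome. To do so, it builds an auxiliary market for each hospital, replaces doctors' choices by choices that are independent across hospitals, and proves that this replacement enlarges the set of rejections. It then combines the bounds from the separate hospitals into a bound on sets of contracts.

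The theorem can be proved without computing that outcome. A truthful doctor receives its favorite set among the contracts that were never rejected. To do better, it must obtain a rejected contract. Now record, for each hospital, the contracts it holds at the last iteration in which it rejects the doctor. If the other doctors ask for exactly the recorded contracts, none of the rejected contracts can be obtained, whatever the doctor reports. This settles the worst case. If the other doctors make no offers in the truthful run, the record is empty, and the rejected contracts cannot be obtained at any profile. This settles the best case.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:main} proves the theorem and then treats markets with at most one contract per pair. Section~\ref{sec:final} compares the argument with the original one.

\subsection{Relation to the literature}

Deferred acceptance originates with \citet{gale1962}. The model with contracts follows \citet{hatfield2005} and, for many-to-many markets, \citet{hatfield2017}; on unitarity, see \citet{kominers2012}. The one property of the algorithm needed below is a form of the classical observation that offers remain open and rejections are final \citep{roth1984}. Its proof is included.

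\citet{troyan2020} prove that stable-dominating mechanisms are NOM in college admissions. \citet{ap2025} extend this result to many-to-one markets with substitutable hospital preferences, and show that doctor-proposing deferred acceptance remains NOM when contracts are added to those markets. They also handle the best case by letting all other doctors accept nothing, as is done here.

The closest work is \citet{amp2026}, to whom both theorems in this note are due.\footnote{An earlier working paper by the same authors is \emph{Obvious Manipulations, Stability, and Efficiency in Matching Markets with No, Unitary, and Multiple Contracts: Three Different Results}, RedNIE Working Paper 363. Theorem numbers and comparisons of proofs refer to the 2026 arXiv paper. I have not compared the argument with the proofs in that working paper, or with the many-to-one proof for doctor-proposing deferred acceptance in \citet{ap2025}.} Two ingredients of the main proof also come from that paper. Claim~3 in the proof of its Theorem~5 uses the set held by a hospital at the time of a rejection, inside an auxiliary market with one hospital and unit-demand doctors. The subsequent step lets the other doctors demand exactly those sets. The contribution here is to take the sets from an arbitrary truthful run in the original market, at a separate iteration for each hospital, and to use them to exclude the rejected contracts, with no reference to how the doctor ranks single contracts. The comparison of outcomes then becomes a set inclusion, and the rest of the construction can be dropped.

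\section{Preliminaries}\label{sec:model}

\subsection{Matching with contracts and stability}

There are finite sets $D$ of doctors, $H$ of hospitals, and $X$ of contracts. A contract $x$ names one doctor $x_D$ and one hospital $x_H$, and several contracts may name the same pair. An \textbf{allocation} is any set $Y\subseteq X$, and $Y_i$ consists of the contracts in $Y$ that name agent $i$.

Agent $i$ ranks the subsets of $X_i$ by a strict linear order $P_i$, whose weak version is $R_i$. Its choice $C_i(P_i,Y)$, or simply $C_i(Y)$, is its most preferred subset of $Y_i$. Let $C_D(Y)$ and $C_H(Y)$ be the unions of the doctors' and the hospitals' choices. Because choices maximize a strict order, they are \textbf{consistent}:
\begin{equation}\tag{C}\label{eq:C}
 C_i(Z)\subseteq Y\subseteq Z\quad\Longrightarrow\quad C_i(Y)=C_i(Z).
\end{equation}
All preferences are assumed to be \textbf{substitutable}:
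\begin{equation}\tag{S}\label{eq:S}
 x\in Y\subseteq Z\ \text{ and }\ x\in C_i(Z)\quad\Longrightarrow\quad x\in C_i(Y).
\end{equation}

The following notions are needed only in Section~\ref{sec:single}. An allocation $Y$ is \textbf{individually rational} when $C_i(Y)=Y_i$ for every agent $i$. It is \textbf{blocked} by a nonempty $Z\subseteq X\setminus Y$ when $Z_i\subseteq C_i(Y\cup Z)$ for every agent $i$, and it is \textbf{stable} when it is individually rational and unblocked. An individually rational allocation is \textbf{stable-dominating} when there is a stable allocation to which every doctor weakly prefers it.

\subsection{Mechanisms and obvious manipulations}

An \textbf{admissible market} specifies $D$, $H$, $X$, and a substitutable preference for each hospital. These data are fixed, and only doctors report preferences. Let $\mathcal P_d$ be the set of substitutable preferences of doctor $d$. Such a preference is \textbf{unitary} if no choice $C_d(Y)$ contains two contracts with the same hospital, and $\mathcal P^u_d\subseteq\mathcal P_d$ is the set of unitary preferences. The corresponding sets of profiles are $\mathcal P$ and $\mathcal P^u$. The subscript $-d$ omits doctor $d$. Hospitals' preferences need not be unitary.

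For $K\subseteq X$ and a doctor $i$, fix a preference $P_i^K$ that lists the subsets of $K_i$ first, larger ones before smaller ones. Then
\[
 C_i(P_i^K,Y)=Y\cap K_i .
\]
This preference is substitutable, and it is unitary if $K_i$ has at most one contract with each hospital. Under $P_i^\varnothing$ the doctor accepts nothing.

A \textbf{mechanism} $\varphi$ on a domain $\mathcal T\in\{\mathcal P,\mathcal P^u\}$ assigns an allocation $\varphi(P)$ to each $P\in\mathcal T$, and $\varphi_d(P)$ is the part that involves $d$. It is stable-dominating if $\varphi(P)$ is stable-dominating at every $P$. The \textbf{option set} of a report $P'_d$ is
\[
 \mathcal O^\varphi(P'_d)=\{\varphi_d(P'_d,P_{-d}):P_{-d}\in\mathcal T_{-d}\}.
\]

\begin{definition}
Let $P_d\in\mathcal T_d$ be the true preference of $d$. A report $P'_d\in\mathcal T_d$ is an \textbf{obvious manipulation in the worst case} if, according to $P_d$, the worst element of $\mathcal O^\varphi(P'_d)$ is strictly better than the worst element of $\mathcal O^\varphi(P_d)$. An \textbf{obvious manipulation in the best case} is defined in the same way with the best elements. The mechanism is \textbf{NOM} if neither kind exists for any doctor and true preference.
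\end{definition}

Doctor-proposing deferred acceptance, $DDAM$, works as follows. Let $X^t$ be the set of contracts not rejected before iteration $t$, so that $X^1=X$. In iteration $t$ the offers are $O^t=C_D(X^t)$, and the accumulated offers are $A^t=O^1\cup\dots\cup O^t$. The hospitals \textbf{hold} $C_H(A^t)$ and \textbf{reject} $O^t\setminus C_H(A^t)$. The algorithm stops at the first iteration $T$ with $C_H(A^T)=O^T$, and
\begin{equation}\label{eq:output}
 DDAM(P)=C_D(X^T)=C_H(A^T).
\end{equation}

Every held contract is a current offer:
\begin{equation}\label{eq:held}
 C_H(A^t)\subseteq O^t .
\end{equation}
To see this, take $x\in C_H(A^t)$. By~\eqref{eq:S} for its hospital, $x$ was held in every earlier iteration in which it was offered, so $x\in X^t$. Also $x\in C_D(X^k)$ for some $k\le t$, and $X^t\subseteq X^k$, so~\eqref{eq:S} for its doctor gives $x\in O^t$. In particular, the algorithm stops as soon as nothing is rejected, which must happen because $X$ is finite.

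\section{Main Results}\label{sec:main}

The first result concerns deferred acceptance with an arbitrary contract set. The second concerns all stable-dominating mechanisms under a restriction on that set. The two proofs are independent.

\subsection{Deferred Acceptance under Unitary Preferences}\label{sec:unitary}

\begin{theorem}[{\citealp[Theorem~5]{amp2026}}]\label{thm:main}
For every admissible market, $DDAM$ is NOM on $\mathcal P^u$.
\end{theorem}

\begin{proof}
Write $\varphi=DDAM$, and fix a doctor $d$, a true preference $P_d$, and a report $P'_d$. Take any $P_{-d}\in\mathcal P^u_{-d}$ and run the algorithm at $P=(P_d,P_{-d})$. The symbols $X^t$, $O^t$, $A^t$, and $T$ refer to this truthful run.

If hospital $h$ ever rejects a contract of $d$, let $t_h$ be the \emph{last} iteration in which it does so, and put
\[
 K_h=C_h(A^{t_h}).
\]
By unitarity, $O^{t_h}$ has at most one contract between $h$ and each doctor, and the one with $d$ is rejected. By~\eqref{eq:held}, $K_h$ therefore has no contract with $d$ and at most one with each other doctor. Put $K_h=\varnothing$ for the remaining hospitals, and let $K=\bigcup_h K_h$. Then $K_d=\varnothing$ and $P^K_{-d}\in\mathcal P^u_{-d}$.

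\medskip
\noindent\textbf{Claim.} If every contract in $K$ is offered during the run at a profile $Q$, then $\varphi_d(P)\mathrel{R_d}\varphi_d(Q)$.

\smallskip
\noindent\emph{Proof of the Claim.} Suppose that $x\in X_d$ is rejected in the truthful run, and let $h=x_H$. Since $t_h$ is the last iteration in which $h$ rejects $d$, we have $K_h\cup\{x\}\subseteq A^{t_h}$. Hence~\eqref{eq:C} gives
\[
 C_h(K_h\cup\{x\})=K_h\not\ni x .
\]
By~\eqref{eq:S}, $h$ does not choose $x$ from any set containing $K_h$. The final set of accumulated offers at $Q$ contains $K_h$, so $x\notin\varphi(Q)$. Thus $\varphi_d(Q)\subseteq X^T_d$. By~\eqref{eq:output}, $\varphi_d(P)$ is the best subset of $X^T_d$ according to $P_d$, which proves the Claim.

\medskip
\noindent\emph{Worst case.} Choose $P_{-d}$ so that $\varphi_d(P)$ is the worst truthful outcome. At $Q=(P'_d,P^K_{-d})$, all of $K$ is offered in the first iteration. By the Claim, $\mathcal O^\varphi(P'_d)$ has an element that is no better than the worst truthful outcome.

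\medskip
\noindent\emph{Best case.} Choose $P_{-d}=P^\varnothing_{-d}$. Only $d$ makes offers in the truthful run, so $K=K_d=\varnothing$ and the Claim applies to every profile $Q$. Hence no element of $\mathcal O^\varphi(P'_d)$ is better than the truthful outcome $\varphi_d(P)$.
\end{proof}

The next example uses the market of \citet[Example~1]{amp2026} to show why $K$ cannot simply be read from the final allocation.

\begin{example}
There is one hospital $h$. Contracts $v$ and $w$ involve $d$, and contract $x$ involves another doctor $i$. With unlisted sets ranked below $\varnothing$, let
\[
 P_h:\{v\},\{x\},\{w\},\varnothing,\qquad
 P_d:\{w\},\{v\},\varnothing,\qquad
 P_i:\{x\},\varnothing .
\]
In the first iteration, $h$ holds $x$ and rejects $w$. In the second, $v$ displaces $x$, and the outcome is $\{v\}$. If $i$ demanded only its final assignment, which is empty, then $d$ would obtain $w$. The proof instead records $K=\{x\}$, which excludes $w$ under every report of $d$.
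\end{example}

\begin{remark}\label{rem:full}
Unitarity of the true preference $P_d$ is used only to obtain $K_d=\varnothing$. Unitarity of $P_{-d}$ is used only to keep $P^K_{-d}$ in the domain, and unitarity of $P'_d$ is not used. The same proof therefore shows that, on the full domain $\mathcal P$, a doctor whose true preference is unitary has no obvious manipulation of $DDAM$. The condition on the true preference cannot be dropped \citep[Theorem~2]{amp2026}.
\end{remark}

\subsection{Stable-Dominating Mechanisms with One Contract per Pair}\label{sec:single}

When no pair has alternative contracts, the fixed set $C_H(X)$ can play the role of $K$. The original proof of the next theorem also rests on the doctor's contracts in this set, but it identifies the stable allocation at two special profiles and proves its uniqueness at each. One blocking argument is enough.

\begin{theorem}[{\citealp[Theorem~6]{amp2026}}]\label{thm:single}
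Consider an admissible market with $|X_d\cap X_h|\le1$ for all $d\in D$ and $h\in H$, so that $\mathcal P^u=\mathcal P$. In this market, all stable-dominating mechanisms are NOM.
\end{theorem}

\begin{proof}
Fix a stable-dominating mechanism $\varphi$, a doctor $d$, a true preference $P_d$, and a report $P'_d$.

\medskip
\noindent\textbf{Claim.} Let $Y$ be stable at a profile in which doctor $i$ reports $P_i$, and let $S\subseteq X_i$. If $x\in C_H(Y\cup\{x\})$ for every $x\in S\setminus Y$, then $Y_i\mathrel{R_i}S$.

\smallskip
\noindent\emph{Proof of the Claim.} If $x\in C_i(Y\cup S)\setminus Y$, then~\eqref{eq:S} and the hypothesis show that $\{x\}$ blocks $Y$. Hence $C_i(Y\cup S)\subseteq Y$, and~\eqref{eq:C} gives $C_i(Y\cup S)=C_i(Y)=Y_i$. This proves the Claim.

\medskip
\noindent\emph{Worst case.} Let $G=C_H(X)$. By~\eqref{eq:S}, the Claim applies to every $S\subseteq G_i$. By stable domination, $\varphi$ therefore always gives each doctor $i$ a set that its report ranks weakly above every subset of $G_i$. In particular, $Z=\varphi(P'_d,P^G_{-d})$ satisfies $Z_i=G_i$ for all $i\ne d$.

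Suppose that $x\in Z_d\setminus G$, and let $h=x_H$. As $x$ is the only contract between $d$ and $h$, the set $G_h$ involves only other doctors, so $C_h(X)=G_h\subseteq Z$. Then~\eqref{eq:C} gives $C_h(Z)=G_h\not\ni x$, contrary to individual rationality. Thus $Z_d\subseteq G_d$, and every truthful outcome is at least as good as $Z_d\in\mathcal O^\varphi(P'_d)$.

\medskip
\noindent\emph{Best case.} Let $Y$ be a stable allocation at $P=(P_d,P^\varnothing_{-d})$ with $\varphi_d(P)\mathrel{R_d}Y_d$, and take any $S\in\mathcal O^\varphi(P'_d)$. Let $x\in S\setminus Y$ and $h=x_H$. Since $Y\subseteq X_d$ and $x$ is the only contract between $d$ and $h$, we have $Y_h=\varnothing$. Since $x$ belongs to an individually rational allocation, \eqref{eq:S} gives $x\in C_h(\{x\})=C_h(Y\cup\{x\})$. The Claim now yields $\varphi_d(P)\mathrel{R_d}Y_d\mathrel{R_d}S$.
\end{proof}

\section{Final Remarks}\label{sec:final}

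Table~\ref{tab:comparison} lists the steps in the original proof of Theorem~\ref{thm:main} and their counterparts here.

\begin{table}[ht]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{.52\linewidth}>{\raggedright\arraybackslash}p{.39\linewidth}}
\toprule
Step in \citet{amp2026} & In this note\\
\midrule
Identity between choices from current and accumulated offers, by induction & The inclusion~\eqref{eq:held}, proved directly\\[3pt]
Monotonicity of rejections in doctors' choices (Claim~1) & Not needed\\[3pt]
Auxiliary markets and their worst outcomes & Not needed\\[3pt]
Completion of doctors' choices and lower bound on truthful outcomes (Claim~2) & Not needed\\[3pt]
Excluding sets in the auxiliary markets (Claim~3) & Taken from the truthful run\\[3pt]
Passage from comparisons of single contracts to a comparison of sets & The inclusion $\varphi_d(Q)\subseteq X^T_d$\\[3pt]
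Separate argument for the best case & The case $K=\varnothing$\\
\bottomrule
\end{tabular}
\caption{The two proofs that $DDAM$ is NOM on the unitary domain.}\label{tab:comparison}
\end{table}

Each proof gives something beyond the statement of the theorem. The original expresses the worst truthful outcome in terms of the worst outcomes of single-hospital markets, a formula that is neither used nor derived here. The present proof isolates the role of unitarity: when a hospital rejects a doctor with unitary preferences, everything it holds belongs to other doctors, who can offer those contracts again whatever that doctor reports.

The argument for Theorem~\ref{thm:main} relies on the sequence of doctors' proposals. It does not answer the question, raised by \citet{amp2026}, of which other stable mechanisms are NOM on the unitary domain.

\end{document}
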